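\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\uemb}{\hookrightarrow_{1}}
\newcommand{\nt}[1]{\langle #1\rangle}
\newenvironment{Proof}{\par\noindent{\it Proof:}\ }%
  {\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}

\begin{document}

\title{\bf Stable Embeddability of\\ Finite-Dimensional $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A finite-dimensional $C^*$-algebra $\cA$ is stably embeddable in another one,
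$\cB$, if $\cA\otimes\cZ$ embeds in $\cB\otimes\cZ$ for some nonzero
finite-dimensional $C^*$-algebra $\cZ$. Necessary and sufficient conditions for
this relation are derived in terms of the block sizes, including all boundary
cases. This gives the classification left open by Kim and Lee. When the block
sizes of $\cA$ and $\cB$ have the same sum, real power sums do not decide the
question, and every prime dividing a block size contributes further
inequalities. Stable embeddability by unital maps is characterized as well, and
the optimal rate for unital embeddings of tensor powers is computed.
\end{abstract}

\section{Introduction}

A finite-dimensional $C^*$-algebra is a direct sum of matrix algebras, and the
list $\lambda$ of their sizes is called its shape. In quantum information theory
such an algebra describes a memory holding both classical and quantum data. An
embedding of $\cA$ in $\cB$ then means that $\cB$ can simulate $\cA$ without
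error \cite{Ku}. For recent uses of this ordering in the theory of quantum
channels, see \cite{DFGR,SS}. Its combinatorial content is bin packing: the
blocks of $\cA$ are the items and the blocks of $\cB$ are the bins.

Tensor factors cannot be cancelled in this ordering. It may happen that
$\cA\otimes\cZ$ embeds in $\cB\otimes\cZ$ although $\cA$ does not embed in
$\cB$. One calls $\cZ$ a catalyst and says that $\cA$ is stably embeddable in
$\cB$. For majorization, the analogous effect was found by Jonathan and Plenio
\cite{JP} and characterized by Turgut \cite{Tu} and Klimesh \cite{Kl}. For
algebras, Kuperberg \cite{Ku} solved the related bulk problem. He showed that
$N$ copies of $\cA$ embed in $N(1+o(1))$ copies of $\cB$ iff the shapes satisfy
$\|\lambda\|_s\leq\|\mu\|_s$ for all $s\in[1,\infty]$. Kim and Lee \cite{KL},
taking up a question of Kuperberg, compared stable embeddability with the other
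natural orderings and gave an algorithm for shapes whose parts are powers of one
integer. They note that a complete classification is unknown.

One half of the problem is accessible by existing methods. If all the norm
inequalities are strict, the proof in \cite{Ku} embeds $\cA^{\otimes N}$ in
$\cB^{\otimes N}$ for large $N$, and a standard construction \cite{DFLY} turns
this into a catalyst. The same follows from Fritz's Vergleichsstellensatz
\cite[Thm.~7.15]{F1}. After common blocks have been cancelled, this covers the
case $\|\lambda\|_1<\|\mu\|_1$. The difficulty lies in the case
$\|\lambda\|_1=\|\mu\|_1$, where every bin has to be filled exactly, and in
unital embeddings, where the same is true. The theorems of \cite{F2} are designed
for orderings with a conserved quantity, but they require strict inequality at
all nondegenerate tropical points. This is never available here, because each
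prime that divides no block size gives such a point at which the two shapes
agree.

In this paper we give the full classification. In the case of equal sums, the
conditions involve the sums $\sum_i\lambda_i^s$ for all real $s$, the mixed sums
$\sum_i\lambda_i^s\,|\lambda_i|_p^\sigma$ for $s\leq0<\sigma$ and all primes $p$,
and the faces of the Newton polygons spanned by the points
$(\log\lambda_i,v_p(\lambda_i))$. One face of each polygon admits a tie, and the
tie is resolved by a further family of inequalities. For unital embeddings with
unequal sums, the only new obstruction is the position of these polygons.

In Section~\ref{Smerge} we translate the problem into membership in a cone in the
group ring of the positive rationals. Section~\ref{Snec} introduces the
conditions and shows that they are necessary. Sufficiency rests on a version of
Ostrowski's theorem for the positive rationals, proved in Section~\ref{Schar}, and
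on an analysis of totally ordered modules, carried out in Section~\ref{Smod}. The
classification is Theorem~\ref{Tmain} in Section~\ref{Smain}. Unital embeddings
and their asymptotic rate are treated in Section~\ref{Sunital}. Finally,
Section~\ref{Sex} presents explicit catalysts and obstructions.

\section{Embeddings and Mergings}\label{Smerge}

A {\it shape} is a nonempty finite multiset of positive integers, called its
parts. The shape $\lambda$ stands for the algebra
$\bigoplus_i\rmM_{\lambda_i}(\mathbb{C})$. The tensor product corresponds to the
shape $\lambda\nu$ with parts $\lambda_i\nu_j$. We write $\lambda\emb\mu$ if there
is an injective $*$-homomorphism between the algebras, and $\lambda\uemb\mu$ if
there is a unital one.

\begin{Proposition}\label{PBr}
One has $\lambda\emb\mu$ iff there is a matrix $\Delta$ with nonnegative integer
entries and without zero column such that
$\sum_i\Delta_{ji}\lambda_i\leq\mu_j$ for all $j$. One has $\lambda\uemb\mu$ iff
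this is possible with equality for all $j$.
\end{Proposition}
\begin{Proof}
See \cite{Br} or \cite[\S3.1]{Ku}.
\end{Proof}

Thus, $\lambda\emb\mu$ iff items of sizes $\lambda_i$ can be packed in bins of
sizes $\mu_j$. If both shapes have the same sum, every embedding is unital. We
say that $\lambda$ {\it stably embeds} in $\mu$ if $\lambda\nu\emb\mu\nu$ for some
shape $\nu$, and that it {\it stably embeds unitally} if
$\lambda\nu\uemb\mu\nu$ for some shape $\nu$.

Let $G$ be the multiplicative group of positive rationals and let $R=\QQ[G]$ be
its group ring, which is an integral domain. We write its elements as
$h=\sum_th_t[t]$, we identify $q\in\QQ$ with $q[1]$, and we identify a shape
$\lambda$ with $\sum_i[\lambda_i]$. Let $S$ be the set of nonzero elements of $R$
with nonnegative coefficients, and put
$$
F=\{h/m~|~h\in R,~m\in S\}\,,\qquad K=\{n/m~|~n,m\in S\}\,.
$$
The set $K$ is closed under sums, products and inverses, and $F=K-K$. For real
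$s$, the rule $h(s)=\sum_th_tt^s$ extends to a ring homomorphism $F\to\RR$. We
write $h'$ for the derivative with respect to $s$. Note that $\lambda(0)$ is the
number of parts of $\lambda$ and $\lambda(1)$ is their sum. Let
$I=\{h\in F~|~h(1)=0\}$.

Inclusions can be factored into steps which merge two blocks or repeat one block.
For subalgebras of a fixed matrix algebra this is worked out in \cite[\S5]{RSV}.
We need a linearized form of the first kind of step. A {\it merging} is an
element
$$
g(a,b)=[a+b]-[a]-[b]\,,\qquad a,b\in G\,.
$$
Let $C\subseteq I$ be the set of finite, possibly empty, sums of elements
$k\,g(a,b)$ with $k\in K$, and let $C^+=C\cup(C+K)$. By induction,
$[x_1+\dots+x_n]-[x_1]-\dots-[x_n]$ is a sum of mergings.

\begin{Lemma}\label{Lcone}
A shape $\lambda$ stably embeds in $\mu$ iff $\mu-\lambda\in C^+$. If
$\lambda(1)=\mu(1)$, this is equivalent to $\mu-\lambda\in C$.
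\end{Lemma}
\begin{Proof}
Suppose that $\lambda\nu$ is packed in $\mu\nu$. A bin $y$ containing the items
$x_1,\dots,x_n$ contributes $[y]-\sum[x_i]$ to $\nu(\mu-\lambda)$. This is a sum
of mergings plus, if the bin is not full, the element $[y-\sum x_i]$. Dividing by
$\nu$ gives $\mu-\lambda\in C^+$. The last assertion holds because $k(1)>0$ for
$k\in K$.

Conversely, let $\mu-\lambda\in C^+$. We clear denominators, using
$[t]g(a,b)=g(ta,tb)$, and obtain a shape $\nu$ and positive integers
$a_l,b_l,c_j$ with
\begin{equation}\label{Gsum}
\nu(\mu-\lambda)=\sum\nolimits_l g(a_l,b_l)+\sum\nolimits_j[c_j]\,.
\end{equation}
For $\rho=\sum_l([a_l]+[b_l])$, this shows $\nu\lambda+\rho\emb\nu\mu+\rho$. It
remains to cancel common parts. Given an item and a bin of the same size, exchange
the item with the contents of that bin, unless it lies there already. The result
is again a packing, and both can now be removed.
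\end{Proof}

\section{Necessary Conditions}\label{Snec}

For $0\neq h\in R$, put $h^\sharp=\sum_t|h_t|[t]$ and
$$
\widehat h(s)=h(s)/h^\sharp(s)\,.
$$
This function extends continuously to $[-\infty,\infty]$. The values
$\widehat h(\infty)$ and $\widehat h(-\infty)$ are the signs of the coefficients of
the largest and of the smallest element of $\supp h$. The sign of $\widehat h(s)$
does not change if $h$ is multiplied by an element of $S$. If two elements have
the same nonzero sign at $s\in[-\infty,\infty]$, so does their sum.

We say that $h$ {\it crosses at} $r\in\RR$ if
$$
\widehat h<0\mbox{ on }[-\infty,r)\,,\qquad
\widehat h>0\mbox{ on }(r,\infty]\,,\qquad h'(r)>0\,.
$$
This property is preserved by sums, and for $\nu\in S$ it holds for $h$ iff it
holds for $\nu h$.

Let $p$ be a prime, with valuation $v_p$. For $0<\theta<\infty$, let
$h_{p,\theta}$ be the sum of those terms $h_t[t]$ for which
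$\log t+\theta v_p(t)$ is minimal on $\supp h$. Let $h_{p,\infty}$ be the sum of
those terms for which $v_p(t)$ is minimal. These elements belong to faces of the
polygon spanned by the points $(\log t,v_p(t))$, $t\in\supp h$. Since $R$ is a
domain, $(\nu h)_{p,\theta}=\nu_{p,\theta}h_{p,\theta}$ for $0<\theta\leq\infty$.

Now let $\lambda\neq\mu$ be shapes and put $f=\mu-\lambda$. Common parts of
$\lambda$ and $\mu$ drop out of $f$. We consider the following conditions.

\begin{itemize}
\item[(A)] $\widehat f>0$ on $[1,\infty]$.
\item[(B1)] $f$ crosses at $1$.
\item[(B2)] For all primes $p$, all $s\leq0$ and all $0<z<1$,
$$
\sum\nolimits_j\mu_j^s\,z^{v_p(\mu_j)}<\sum\nolimits_i\lambda_i^s\,z^{v_p(\lambda_i)}\,.
$$
\item[(B3)] For all primes $p$ and all $0<\theta<\infty$, one has
$\widehat{f_{p,\theta}}<0$ on $[-\infty,\infty]$.
\item[(B4)] For each prime $p$, either $\widehat{f_{p,\infty}}<0$ on
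$[-\infty,0]$, or $f_{p,\infty}$ crosses at $0$.
\end{itemize}
Condition (A) implies $\lambda(1)<\mu(1)$, whereas (B1) implies
$\lambda(1)=\mu(1)$. For a prime which divides no element of $\supp f$,
Conditions (B2)--(B4) follow from (B1).

\begin{Proposition}\label{Pnec}
If $\lambda\neq\mu$ and $\lambda$ stably embeds in $\mu$, then either {\rm(A)}
holds or {\rm(B1)--(B4)} hold.
\end{Proposition}
\begin{Proof}
We start from \eqref{Gsum}. Every merging crosses at $1$. Hence, if some term
$[c_j]$ is present, (A) follows. Otherwise, $\nu f$ is a nonempty sum of mergings,
and (B1) follows.

Consider a merging $g=g(a,b)$ and a prime $p$, labelled so that
$v_p(a)\leq v_p(b)$. Then
\begin{equation}\label{Gab}
a+b>a\,,\qquad v_p(a+b)\geq v_p(a)\,.
\end{equation}
For $s\leq0$ and $0<z<1$, the ring homomorphism $[t]\mapsto t^sz^{v_p(t)}$ is
therefore negative on $g$. It is positive on $\nu$, so (B2) holds.

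For $0<\theta<\infty$, \eqref{Gab} shows that $g_{p,\theta}\in-S$. No cancellation
can occur in a sum of such elements. Hence,
$\nu_{p,\theta}f_{p,\theta}\in-S$, which gives (B3).

Finally, $g_{p,\infty}$ is one of
$$
-[a]-[b]\,,\qquad[a+b]-[a]-[b]\,,\qquad[a+b]-[a]\,.
$$
For the first two, the associated function is negative on $[-\infty,0]$. The third
crosses at $0$. In particular, a nonempty sum of such elements is nonzero. Thus,
$\nu_{p,\infty}f_{p,\infty}$ is the sum of those $g(a_l,b_l)_{p,\infty}$ which have
the least valuation. It crosses at $0$ if all of them are of the third kind.
Otherwise, its associated function is negative on $[-\infty,0]$. This is (B4).
\end{Proof}

\section{Subadditive Characters}\label{Schar}

Let $H$ be a subgroup of $G$. By a {\it character} of $H$ we mean a map
$X:H\to[0,\infty]$ with $X(1)=1$, $X(1/t)=1/X(t)$, and $X(tt')=X(t)X(t')$ whenever
the product is not of the form $0\cdot\infty$. Examples are $\chi_s(t)=t^s$ for
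$s\in[-\infty,\infty]$, where infinite $s$ is understood as a limit. Another
example is the character $\omega_p$ of $G$ which equals $1$ on
$H_p=\{t~|~v_p(t)=0\}$ and has $\omega_p(p)=0$.

The relation $X(t/y)\leq1$ is a total preorder. Hence, for $m\in S$ there is
$y\in\supp m$ with $X(t/y)\leq1$ for all $t\in\supp m$. If
$\supp h\subseteq\supp m$, we call the fraction $h/m$ {\it bounded} and put
\begin{equation}\label{GX}
X(h/m)=\frac{\sum_th_tX(t/y)}{\sum_tm_tX(t/y)}\,.
\end{equation}
This does not depend on the choice of $y$. For instance,
$\chi_s(h/h^\sharp)=\widehat h(s)$.

\begin{Lemma}\label{Lmon}
If $X(t)\leq1$ for all $t<1$ in $H$, then $X=\chi_s$ with $s\in[0,\infty]$. If
$X(t)\geq1$ for all $t<1$ in $H$, then $X=\chi_s$ with $s\in[-\infty,0]$.
\end{Lemma}
\begin{Proof}
In the first case, let $t,t'<1$. For positive integers $a,b$, the inequality
$t^a\leq t'^{\,b}$ implies $X(t)^a\leq X(t')^b$. Letting $a/b$ decrease to
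$\log t'/\log t$, we find $\log X(t)/\log t\geq\log X(t')/\log t'$. By symmetry,
this quotient is constant. In the second case, pass to $1/X$.
\end{Proof}

A character of $G$ is called {\it superadditive} if $\sum X(t_i)\leq1$ whenever
$t_1+\dots+t_n=1$, and {\it subadditive} if $\sum X(t_i)\geq1$ for all such sums.
By Lemma~\ref{Lmon} and the sum $\frac12+\frac12$, a superadditive character is
$\chi_s$ with $s\in[1,\infty]$. For the subadditive ones, we call $X$ {\it
$p$-monotone} if
$$
X(t)\leq1\qquad\mbox{whenever }t\geq1\mbox{ and }v_p(t)\geq0\,.
$$
The first step of the next proof is Ostrowski's argument \cite{Os}. The remaining
steps are needed because no subtraction is available.

\begin{Lemma}\label{LOs}
A subadditive character either equals $\chi_s$ with $0<s\leq1$, or is $p$-monotone
for some prime $p$.
\end{Lemma}
\begin{Proof}
For positive integers $n$ we have $nX(1/n)\geq1$, that is, $X(n)\leq n$. First,
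assume $X(n)>1$ for some $n$, and let $m\geq2$. The expansion in base $m$ writes
$n^k$ as a sum of at most $m(J+1)$ powers $m^j$ with
$j\leq J=k\log n/\log m$. Hence,
$$
X(n)^k\leq m(J+1)\max(1,X(m))^J\,.
$$
For $k\to\infty$, this gives $X(m)>1$ and $\log X(n)/\log n\leq\log X(m)/\log m$.
By symmetry equality holds, so that $X=\chi_s$ with $0<s\leq1$.

Now assume $X(n)\leq1$ for all $n$. Put $M=\{t~|~X(t)\leq1\}$ and
$M^\circ=\{t~|~X(t)<1\}$. The set $M$ is closed under products, and $t^n\in M$
implies $t\in M$. It is also closed under sums. Indeed, for $a,b\in M$, the
binomial formula writes $(a+b)^k$ as a sum of $k+1$ elements of $M$. If
$X(a+b)>1$, this gives $1\leq(k+1)X(a+b)^{-k}$, which is false for large $k$. The
set $M^\circ$ is closed under sums as well, because we may assume $b/a\in M$ and
write $a+b=a(1+b/a)$.

Call a prime $q$ {\it free} if $M$ contains some $t<1$ with $v_q(t)<0$. Write this
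$t$ as $a/b$ in lowest terms. As $a$ is invertible modulo $b$, every element of
$\ZZ[1/b]$ is congruent modulo $\ZZ$ to a finite sum $\sum_{j\geq1}d_jt^j$ with
integers $0\leq d_j<b$. Such a sum is less than $b/(1-t)$. Therefore, $M$ contains
all sufficiently large elements of $\ZZ[1/q]$. By partial fractions, for free
primes $q_1,\dots,q_r$ it contains all sufficiently large elements of
$\ZZ[1/q_1\cdots q_r]$. By taking roots, it contains all elements $\geq1$ of this
ring. If all primes other than some $p$ are free, this says that $X$ is
$p$-monotone.

Finally, assume that two distinct primes $p,q$ are not free. Then $M^\circ$
contains every $x>1$ with $v_p(x)>0$ or $v_q(x)>0$. Given a rational $x>2$, use
weak approximation to choose $x_1$ close to $x/2$ in $\RR$, close to $0$ in
$\QQ_p$, and close to $x$ in $\QQ_q$. Then $x_1$ and $x-x_1$ lie in $M^\circ$,
hence so does $x$. By taking roots, $M$ contains all $x\geq1$, and $X$ is
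$p$-monotone.
\end{Proof}

\begin{Lemma}\label{Lsign}
Let $f$ satisfy {\rm(B1)--(B4)} and let $X\neq\chi_1$ be subadditive. Then
$X(f/f^\sharp)<0$, unless $X=\omega_p$ for a prime $p$ such that $f_{p,\infty}$
crosses at $0$.
\end{Lemma}
\begin{Proof}
For $X=\chi_s$ with $s<1$, this follows from (B1). By Lemma~\ref{LOs}, we may thus
assume that $X$ is $p$-monotone. By Lemma~\ref{Lmon}, it agrees on $H_p$ with some
$\chi_s$, $s\in[-\infty,0]$. Note that $H_p$ is dense in the positive reals.

Let $s>-\infty$. Since $X(p/t)\leq1$ for $t\in H_p$ with $t<p$, we have
$X(p)=p^sz$ with $0\leq z\leq1$. If $z>0$, then $X(t)=t^sz^{v_p(t)}$, and (B1) or
(B2) applies. If $z=0$, then $X(f/f^\sharp)=\widehat{f_{p,\infty}}(s)$. By (B4),
this is negative unless $s=0$ and $f_{p,\infty}$ crosses at $0$.

Let $s=-\infty$, so that $X(t)=0$ for $t\in H_p$, $t>1$. Put
$$
\theta=\sup\{-\log t/v_p(t)~|~v_p(t)>0,~X(t)\leq1\}\,.
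$$
By $p$-monotonicity, $\theta\in[0,\infty]$. We claim that $X(t)=0$ whenever
$\log t+\theta v_p(t)>0$, where $\infty\cdot0$ is read as $0$. This is known for
$v_p(t)=0$. If $v_p(t)=k>0$, there is $t'$ with $v_p(t')=k'>0$, $X(t')\leq1$ and
$-\log t'/k'>-\log t/k$. Then $t^{k'}/t'^{\,k}$ lies in $H_p$ and exceeds $1$, so
that $X(t)=0$. If $v_p(t)=-k<0$, then $\log t/k>\theta$. Choose $t_1\in H_p$,
$t_1>1$, such that still $\log(t/t_1)/k>\theta$. By definition of $\theta$ we have
$X(t_1/t)>1$. Hence, $X(t)=X(t/t_1)X(t_1)=0$, and the claim is proved.

If $\theta=0$, the claim says $X=\chi_{-\infty}$. If $\theta=\infty$, it gives
$X(f/f^\sharp)=\widehat{f_{p,\infty}}(-\infty)$, which is negative by (B4).
Otherwise, consider the subgroup defined by $\log t+\theta v_p(t)=0$. It is
trivial or cyclic, because $v_p$ is injective on it. There $X$ agrees with some
$\chi_{s'}$, $s'\in[-\infty,\infty]$. Thus,
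$X(f/f^\sharp)=\widehat{f_{p,\theta}}(s')$, which is negative by (B3).
\end{Proof}

The character $\chi_1$ is both sub- and superadditive. For it we need an
infinitesimal statement.

\begin{Lemma}\label{Lder}
Let $D:G\to\RR$ be a homomorphism to the additive group such that
$\sum t_iD(t_i)\leq0$ whenever $\sum t_i=1$. Then $D=c\log$ with $c\geq0$.
\end{Lemma}
\begin{Proof}
The sum of $n$ terms $1/n$ gives $D(n)\geq0$. For $m,n\geq2$, expand
$n^k=\sum_{j\leq J}d_jm^j$ in base $m$, where $J=\lfloor k\log n/\log m\rfloor$.
The hypothesis yields
$$
kD(n)\geq D(m)\sum_jj\,\frac{d_jm^j}{n^k}
\geq D(m)\Big(J-(m-1)\sum_{i\geq0}i\,m^{-i}\Big)\,.
$$
For $k\to\infty$, we obtain $D(n)/\log n\geq D(m)/\log m$, and equality follows by
symmetry.
\end{Proof}

\section{Ordered Modules}\label{Smod}

In this section we show that non-membership in $C$ is witnessed by one of the
objects of Section~\ref{Schar}, or by a second layer of such objects underneath
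$\omega_p$. The passage to a total order is a standard device of real algebra and
is also the starting point of \cite{F1}. The alternative between a character and a
derivation goes back to the study of pure states on ideals in \cite{BSS}, see also
\cite{F2}. We give complete proofs in the form needed here.

\subsection{Separation}

For a subgroup $H\subseteq G$, define $R_H$, $F_H$, $K_H$ like $R$, $F$, $K$. An
{\it ordered module} is an $F_H$-module $V$ which is a totally ordered abelian
group such that $kv>0$ for all $k\in K_H$ and $v>0$. Every $k\in K_H$ then acts as
an order automorphism.

\begin{Lemma}\label{Lsep}
Let $E$ be an $F$-module. Let $P_0\subseteq E$ contain $0$ and be closed under
sums and under multiplication by $K$. If $f\in E\setminus P_0$, there is an
$F$-linear map $\varphi$ from $E$ onto an ordered module with $\varphi\geq0$ on
$P_0$ and $\varphi(f)<0$.
\end{Lemma}
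\begin{Proof}
By Zorn's lemma, there is a maximal set $P\supseteq P_0$ with the same closure
properties and $f\notin P$. Suppose that neither $v$ nor $-v$ lies in $P$. Then
$f=c+kv=c'-k'v$ with $c,c'\in P$ and $k,k'\in K$. This implies
$(k+k')f=k'c+kc'\in P$, hence $f\in P$, a contradiction. So $P\cup-P=E$. As
$F=K-K$, the set $P\cap-P$ is a submodule. The quotient by it, ordered by $P$, has
the required properties.
\end{Proof}

For $w>0$ and $v$ in an ordered module, put
$$
(v:w)=\sup\{q\in\QQ~|~qw\leq v\}\in[-\infty,\infty]\,.
$$
We write $v=O(w)$ if this ratio is finite, and $v\ll w$ if it is zero. The ratio
is additive and monotone in $v$. It satisfies $(kv:kw)=(v:w)$ for $k\in K_H$, and
$(v:w)=(v:w')(w':w)$ unless the product is undefined. Put
$$
X_w(k)=(kw:w)\,,\qquad k\in K_H\,.
$$
By these rules, $X_w$ is additive, and it is multiplicative apart from the case
$0\cdot\infty$. In particular, $X_w(t):=X_w([t])$ is a character of $H$.

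\begin{Lemma}\label{Lbd}
Let $b=h/m\in F_H$ be bounded. Then $|bv|\leq c|v|$ for all $v$, with a constant
$c$. If $v=O(w)$, then $(bv:w)=X_w(b)\,(v:w)$, where $X_w(b)$ is given by
\eqref{GX}.
\end{Lemma}
\begin{Proof}
By linearity, we may assume $h=[t]$, so that $b\in K_H$. The first assertion holds
because $1-m_tb\in K_H\cup\{0\}$. Next, $(bv:w)=(bv:bw)(bw:w)=(v:w)(bw:w)$.
Writing $b$ as the quotient of $[t/y]$ and $m/[y]$, we see that $(bw:w)$ is given
by \eqref{GX}.
\end{Proof}

\subsection{The Leading Term}

Let $r\in\{0,1\}$. We put $\nt t=t^{-r}[t]$ and $I_{H,r}=\{h\in F_H~|~h(r)=0\}$. If
$t$ runs through a generating set of $H$, the elements $\nt t-1$ generate the
$F_H$-module $I_{H,r}$.

\begin{Lemma}\label{Lkey}
Let $\varphi$ be an $F_H$-linear map from $I_{H,r}$ to an ordered module, and let
$t_0\in H$ satisfy $\varphi(\nt{t_0}-1)>0$. Assume that $H$ is generated by
elements $t$ for which
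\begin{equation}\label{Gdom}
|\varphi(\nt t-1)|\leq k_t\,\varphi(\nt{t_0}-1)\,,
\end{equation}
where $k_t$ is a polynomial in $\nt{t_0}$ with nonnegative coefficients. Put
$$
U=\frac{\nt{t_0}-1}{\nt{t_0}+1}\,,\qquad w=\varphi(U)\,,\qquad X=X_w\,.
$$
Then $\varphi(b)=O(w)$ for all bounded $b\in I_{H,r}$. Moreover:

{\rm(a)} If $X(U)\neq0$, then $(\varphi(b):w)=X(b)/X(U)$ for all such $b$.

{\rm(b)} If $X(U)=0$, there is a homomorphism $D:H\to\RR$ with $D(t_0)=2$ such that
$(\varphi(h):w)=\sum_th_t\,t^rD(t)$ for all $h\in R_H\cap I_{H,r}$.
\end{Lemma}
\begin{Proof}
We repeatedly use that $h_1\varphi(h_2)=h_2\varphi(h_1)$ for
$h_1,h_2\in I_{H,r}$.

Suppose that $w\ll v=|\varphi(b)|$ for a bounded $b$. Put $Y=X_v$ and
$W=\{v'~|~v'\ll v\}$. The subgroup $W$ is preserved by bounded elements and by all
$k\in K_H$ with $Y(k)<\infty$. From $U\varphi(b)=bw\in W$ we get $Y(U)=0$, that is,
$Y(\nt{t_0})=1$. Hence, polynomials in $\nt{t_0}$ preserve $W$. By \eqref{Gdom},
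$\varphi(\nt t-1)\in W$ for each generator $t$. It follows that
$$
(\nt t-1)\varphi(b)=b\,\varphi(\nt t-1)\in W\,,
$$
so that $Y(\nt t)=1$. Thus, $Y=\chi_r$ on $H$, and $Y$ is finite on all of $K_H$.
Consequently, $W$ is a submodule. It contains the images of a generating set of
$I_{H,r}$, hence also $\varphi(b)$. This is absurd, and so $\varphi(b)=O(w)$.

Applying Lemma~\ref{Lbd} to $U\varphi(b)=bw$, we obtain
$X(U)(\varphi(b):w)=X(b)$. This proves (a). If $X(U)=0$, then $X(b)=0$ for all
bounded $b\in I_{H,r}$. The choice $b=(\nt t-1)/(\nt t+1)$ shows $X(\nt t)=1$ for
all $t\in H$. Therefore, $D(t)=(\varphi(\nt t-1):w)$ is finite, and $D(t_0)=2$. The
identities
$$
\nt{tt'}-1=\nt t(\nt{t'}-1)+(\nt t-1)\,,\qquad
h=\sum\nolimits_th_t\,t^r(\nt t-1)
$$
now give (b).
\end{Proof}

Outside the proof of Lemma~\ref{Ltie}, we use this with $H=G$ and $r=1$, so that
$\nt t=[t]/t$ and $I_{H,r}=I$.

\begin{Proposition}\label{Ptri}
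Let $\varphi\neq0$ be an $F$-linear map from $I$ onto an ordered module $V$ with
$\varphi\geq0$ on $C$. Then Lemma~\ref{Lkey} applies with $t_0=2$, and one of the
following holds.

{\rm(i)} $X=\chi_s$ with $s\in(1,\infty]$, and $\varphi(b)>0$ for all bounded
$b\in I$ with $X(b)>0$.

{\rm(ii)} $X$ is subadditive, $X(2)<2$, and $\varphi(b)>0$ for all bounded
$b\in I$ with $X(b)<0$.

{\rm(iii)} $\varphi(h)>0$ for all $h\in I$ with $h'(1)>0$.
\end{Proposition}
\begin{Proof}
For integers $1\leq n<2^j$, both $[n]-n[1]$ and $[2^j]-[n]-(2^j-n)[1]$ lie in $C$.
Hence,
$$
0\leq n\,\varphi(\nt n-1)\leq2^j\varphi(\nt2^j-1)
=2^j\big(1+\nt2+\dots+\nt2^{j-1}\big)\varphi(\nt2-1)\,.
$$
This is \eqref{Gdom}. It also shows $\varphi(\nt2-1)>0$, because $\varphi\neq0$.

Let $t_1+\dots+t_n=1$. The bounded element $b=(1-\sum[t_i])/(1+\sum[t_i])$ lies in
$C$, and $X(b)$ has the sign of $1-\sum X(t_i)$. Note that $X(U)$ has the sign of
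$X(2)-2$. If $X(U)>0$, Lemma~\ref{Lkey}(a) shows that $X$ is superadditive, and (i)
holds. If $X(U)<0$, it shows that $X$ is subadditive, and (ii) holds. If $X(U)=0$,
Lemma~\ref{Lkey}(b) gives $\sum t_iD(t_i)\leq0$. By Lemma~\ref{Lder}, $D=c\log$
with $c>0$. Then $(\varphi(h):w)=c\,h'(1)$ for $h\in R\cap I$, and (iii) follows on
dividing by elements of $S$.
\end{Proof}

\subsection{The Tie at a Prime}

It remains to handle the exception in Lemma~\ref{Lsign}. In that case, the leading
term of $\varphi(f)$ vanishes and we have to descend to smaller elements of $V$.
The inequalities which appear there are those known from catalytic stochastic
domination \cite{AN}.

\begin{Lemma}\label{Ltie}
In case {\rm(ii)} of Proposition~\ref{Ptri}, assume $X=\omega_p$. Let
$f\in R\cap I$ satisfy {\rm(B2)}, and let $f_{p,\infty}$ cross at $0$. Then
$\varphi(f)>0$.
\end{Lemma}
\begin{Proof}
Put $H=H_p$ and $w_i=[p]^iw$ for $i\in\ZZ$. Then $w_{i+1}\ll w_i$ and
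$X_{w_i}=X$. For $k\in K_H$ we have $X(k)=k(0)\in(0,\infty)$. For any $k\in K$ we
have $X([p]^jk)<\infty$ for large $j$. Every element of $I$ is the product of an
element of $K$ and a bounded element of $I$. By Lemma~\ref{Lkey}, every element of
$V$ is therefore $O(w_i)$ for some $i$.

The elements which are $O(w_i)$ for all $i$ form a convex submodule. The quotient
by it is again an ordered module, and ratios with respect to the $w_i$ are
unchanged. It suffices to show that $\varphi(f)$ is positive in the quotient, so we
may assume that this submodule is zero. Then every $v\neq0$ has a {\it level}
$$
\ell(v)=\max\{i~|~v=O(w_i)\}\,,
$$
and we put $\ell(0)=\infty$. Multiplication by $[p]$ raises the level by one,
multiplication by $K_H$ preserves it, and $\ell(v')>\ell(v)$ implies $v'\ll|v|$.

Put $e=\varphi([p]-p)$. Lemma~\ref{Lkey}(a), applied to $([p]-p)/([p]+p)$, gives
$0<(e:w)<\infty$. For $h\in I$ we have $he=[p]\varphi(h)-p\,\varphi(h)$, and the
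first term has the higher level. Hence, the sign of $he$ is opposite to that of
$\varphi(h)$. We conclude that
\begin{equation}\label{Ge}
[a+b]e\leq[a]e+[b]e\qquad\mbox{for all }a,b\in G\,,
\end{equation}
and that our task is to prove $fe<0$.

Let $t\in H$, $t>1$, and let $i\geq1$. Choose $n\geq1$ with $v_p(t^n-1)\geq i$. By
\eqref{Ge},
$$
\big(1+[t]+\dots+[t]^{n-1}\big)([t]-1)e\leq[t^n-1]e\,.
$$
The right hand side has level at least $i$, and the first factor on the left lies
in $K_H$. If $([t]-1)e$ were positive, it would thus have level at least $i$ for
every $i$, which is impossible. So $([t]-1)e\leq0$. Multiplying by $[a]$, we obtain
\begin{equation}\label{Gmono}
[a]e\geq[b]e\qquad\mbox{for all }a<b\mbox{ in }H\,.
\end{equation}

After multiplying $f$ by a power of $[p]$, we can write
$f=\sum_{i\geq0}[p]^if_i$, where $f_i\in R_H$ and $f_0$ crosses at $0$. Condition
(B2) with $s=0$ says that $\sum_if_i(0)z^i<0$ for $0<z<1$. Hence, there is a first
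index $j$ with $f_j(0)\neq0$, and it satisfies $j\geq1$ and $f_j(0)<0$. The element
$\sum_{i\geq j}[p]^if_ie$ is negative, since its ratio to $w_j$ is $f_j(0)(e:w)$.
It remains to show that
\begin{equation}\label{Grest}
\sum\nolimits_{i<j}[p]^if_ie\leq0\,.
\end{equation}

The elements $f_0,\dots,f_{j-1}$ lie in $I_{H,0}$. Define $\psi:I_{H,0}\to V$ by
$\psi(h)=he$, and fix $t_0\in H$, $t_0<1$. For $t\in H$ with $t_0^n\leq t<1$,
\eqref{Gmono} gives
$$
0\leq\psi([t]-1)\leq\big(1+[t_0]+\dots+[t_0]^{n-1}\big)\psi([t_0]-1)\,.
$$
If $\psi([t_0]-1)=0$, then $\psi=0$ and \eqref{Grest} is trivial. Otherwise,
Lemma~\ref{Lkey} applies to $\psi$ with $r=0$. Denote the resulting data by $U'$,
$w'$, $X'$. We use $\psi([t]-1)\geq0$ for $t<1$, together with Lemma~\ref{Lmon}, to
distinguish three cases.
\begin{itemize}
\item If $X'(U')>0$, then $X'=\chi_s$ with $s\in[-\infty,0)$, and
$\widehat{f_0}(s)<0$.
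\item If $X'(U')<0$, then $X'=\chi_s$ with $s\in(0,\infty]$, and
$\widehat{f_0}(s)>0$.
\item If $X'(U')=0$, then $D(t)\geq0$ for $t<1$. Lemma~\ref{Lmon}, applied to
$\exp D$, gives $D=-c\log$ with $c>0$.
\end{itemize}
In the first two cases, the ratio of $\psi(f_0/f_0^\sharp)$ to $w'$ is
$\widehat{f_0}(s)/X'(U')<0$. In the third case, the ratio of $\psi(f_0)$ to $w'$ is
$-cf_0'(0)<0$. Thus, in every case $f_0e$ is negative and has level $\ell(w')$.

Let $0<i<j$ and $f_i\neq0$. By Lemma~\ref{Lkey}, $\psi(f_i/f_i^\sharp)=O(w')$.
Hence, $f_ie$ has level at least $\ell(w')$, and $[p]^if_ie\ll|f_0e|$. This proves
\eqref{Grest}.
\end{Proof}

\section{Characterization of Stable Embeddability}\label{Smain}

\begin{Theorem}\label{Tmain}
Let $\lambda\neq\mu$ be shapes. Then $\lambda$ stably embeds in $\mu$ if and only if
$f=\mu-\lambda$ satisfies either {\rm(A)} or {\rm(B1)--(B4)}.
\end{Theorem}
\begin{Proof}
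Necessity is Proposition~\ref{Pnec}. For sufficiency, we use Lemma~\ref{Lcone}.

Assume (A), and suppose $f\notin C^+$. Lemma~\ref{Lsep} provides a map $\varphi$ on
$F$ with $\varphi\geq0$ on $C^+$ and $\varphi(f)<0$. Then $w=\varphi(1)$ is
positive, and $(\varphi(b):w)=X_w(b)$ for bounded $b$. As $\varphi\geq0$ on $C$, the
character $X_w$ is superadditive. So it equals $\chi_s$ with $s\in[1,\infty]$. Now
$(\varphi(f/f^\sharp):w)=\widehat f(s)>0$, a contradiction.

Assume (B1)--(B4), and suppose $f\notin C$. Lemma~\ref{Lsep} provides a map
$\varphi$ on $I$ with $\varphi\geq0$ on $C$ and $\varphi(f)<0$. Apply
Proposition~\ref{Ptri}. In cases (i) and (iii), Condition (B1) gives
$\varphi(f)>0$. In case (ii), Lemma~\ref{Lsign} gives $\varphi(f)>0$, except in the
situation of Lemma~\ref{Ltie}, which gives the same. This contradiction shows
$f\in C$.
\end{Proof}

The case of equal sums has a purely probabilistic formulation.

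\begin{Corollary}\label{Cprob}
Let $\mathsf X$ and $\mathsf Y$ be finite random variables with positive
probabilities $\lambda_i/n$ and $\mu_j/n$, where $\lambda\neq\mu$ are shapes with
sum $n$. The following assertions are equivalent.

{\rm(a)} There is a finite random variable $\mathsf Z$, independent of $\mathsf X$
and of $\mathsf Y$, such that some function of $(\mathsf X,\mathsf Z)$ has the
distribution of $(\mathsf Y,\mathsf Z)$.

{\rm(b)} Conditions {\rm(B1)--(B4)} hold.
\end{Corollary}
\begin{Proof}
Let $\nu$ be the list of probabilities of $\mathsf Z$. A function as in (a) is the
same as a packing of $\lambda\nu$ in $\mu\nu$. For a fixed function, the
requirement is a system of homogeneous linear equations for $\nu$ with integer
coefficients. If it has a strictly positive real solution, it has a strictly
positive integral one. So (a) is equivalent to stable embeddability.
\end{Proof}

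\begin{Corollary}\label{Calg}
If Schanuel's conjecture is true, stable embeddability is decidable. It is
decidable unconditionally for shapes such that all quotients of elements of
$\supp(\mu-\lambda)$ are powers of one rational number.
\end{Corollary}
\begin{Proof}
Only primes dividing an element of $\supp f$ have to be tested. For each of them,
there are finitely many distinct $f_{p,\theta}$, and these are found by comparing
products of powers of integers. The conditions thus amount to a first order
sentence about the real field with exponentiation. The theory of this structure is
decidable if Schanuel's conjecture holds \cite{MW}. If all quotients are powers of
a rational $q>1$, the substitution $y=q^s$ produces a sentence about the real
field with rational coefficients, which is decidable by Tarski's theorem.
\end{Proof}

\noindent{\it Remark:} Condition (B1) is the counterpart of the inequalities of
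\cite{Tu,Kl}. Conditions on faces of Newton polytopes, like (B3), are familiar from
the theory of polynomials with a positive multiple \cite{Ha}. Conditions (B2) and
(B4) have no counterpart for majorization.

\section{Unital Embeddings}\label{Sunital}

For a shape $\lambda$, a prime $p$ and $0\leq\theta<\infty$, put
$$
\eta_\lambda(p,\theta)=\min\nolimits_i\big(\log\lambda_i+\theta\,v_p(\lambda_i)\big)\,.
$$
This quantity is additive under products of shapes. We consider the condition
\begin{itemize}
\item[(U)] $\eta_\lambda(p,\theta)\leq\eta_\mu(p,\theta)$ for all primes $p$ and all
$\theta\geq0$.
\end{itemize}
By convex separation, (U) says that for each $p$ and each part $y$ of $\mu$, the
point $(\log y,v_p(y))$ dominates, in both coordinates, a convex combination of the
points $(\log\lambda_i,v_p(\lambda_i))$.

\begin{Lemma}\label{LU}
If $\lambda\uemb\mu$, then {\rm(U)} holds. If {\rm(U)} holds and $X$ is a
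$p$-monotone character, there is a part $x$ of $\lambda$ with $X(y/x)\leq1$ for all
parts $y$ of $\mu$.
\end{Lemma}
\begin{Proof}
If $y$ is a sum of parts of $\lambda$, one of the summands has size at most $y$ and
valuation at most $v_p(y)$. This proves the first assertion.

For the second, choose $x$ with $X(\lambda_i/x)\leq1$ for all $i$. The probability
vectors $(\alpha_i)$ with $\sum\alpha_iv_p(\lambda_i)\leq v_p(y)$ form a rational
polytope. By (U), the minimum of $\sum\alpha_i\log\lambda_i$ on it is at most
$\log y$, and it is attained at a vertex. Hence, $y^n=t\,x_1\cdots x_n$ for some
$n\geq1$, some parts $x_l$ of $\lambda$, and some $t\geq1$ with $v_p(t)\geq0$. It
follows that $X(y/x)^n=X(t)\prod_lX(x_l/x)\leq1$.
\end{Proof}

\begin{Theorem}\label{Tunital}
A shape $\lambda$ stably embeds unitally in $\mu$ if and only if it stably embeds
in $\mu$ and {\rm(U)} holds.
\end{Theorem}
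\begin{Proof}
Necessity follows from Lemma~\ref{LU} and the additivity of $\eta$. If
$\lambda(1)=\mu(1)$, sufficiency is clear. So let $f=\mu-\lambda$ satisfy (A), and
assume (U). We shall fill the unused space with repetitions of blocks of $\lambda$.

Put $q(s)=f(s)/\lambda(s)$ and $\kappa=q(1)>0$. The function $q$ is positive on
$[1,\infty)$, and its logarithmic derivative has a finite limit at infinity. Hence,
there is $L>0$ such that
$$
q(s)\geq\kappa e^{-L(s-1)}\quad(s\geq1)\,,\qquad
q(s)\leq\kappa\big(1+L(1-s)\big)\quad(0\leq s\leq1)\,.
$$
Choose a rational $0<\delta\leq1$ such that $\kappa/2\delta$ exceeds $\kappa(1+L)$
and $\mu(0)$. Choose an integer $N$ such that $N\log2>2L$, $2^{-N}\leq\delta$, and
$2^N$ exceeds all parts of $\lambda$. Define
$$
k=\frac{\kappa(1+\delta)}{\delta+\nt2^N}\in K\,,\qquad h=f-k\lambda\in I\,.
$$
With $y=2^{N(s-1)}$, we have $k(s)=\kappa(1+\delta)/(\delta+y)$.

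For $s>1$, the estimate $(\delta+y)/(1+\delta)\geq(1+y)/2\geq\sqrt y$ gives
$k(s)<q(s)$. At $s=1$, we have $k'(1)<-\kappa L\leq q'(1)$. Let $0\leq s<1$. If
$y\leq\delta$, then $k(s)\geq\kappa/2\delta>q(s)$. If $y>\delta$, then
$$
k(s)-\kappa\geq\kappa\,\frac{1-y}{2y}\geq-\frac\kappa2\log y>\kappa L(1-s)\,.
$$
Altogether,
\begin{equation}\label{Gh}
h(s)>0\quad(s>1)\,,\qquad h'(1)>0\,,\qquad h(s)<0\quad(0\leq s<1)\,.
\end{equation}

We claim that $h\in C$. Otherwise, Lemma~\ref{Lsep} provides a map $\varphi$ on $I$
with $\varphi\geq0$ on $C$ and $\varphi(h)<0$, and Proposition~\ref{Ptri} applies.
The element $b=h/(\mu+\lambda+k\lambda)$ is bounded. By \eqref{Gh}, we get
$\varphi(h)>0$ in case (iii), and also in cases (i) and (ii) if $X=\chi_s$ with
$0<s<\infty$. In view of Lemma~\ref{LOs}, two possibilities remain.

If $X=\chi_\infty$, we use the bounded element $b'=h/(f^\sharp+k\lambda)$. The
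choice of $N$ ensures $X(k\lambda/f^\sharp)=0$. Hence,
$X(b')=\widehat f(\infty)=1$, and $\varphi(h)>0$.

If $X$ is $p$-monotone, we are in case (ii). Here $X(2)\leq1$, so that
$X(\nt2^N)\leq\delta$. By Lemma~\ref{LU},
$$
X(\mu/\lambda)\leq\mu(0)<\kappa/2\delta\leq X(k)\,.
$$
Hence, $X(b)<0$, and again $\varphi(h)>0$. This proves the claim.

After multiplying numerator and denominator by an integer, we can write $k=c/d$,
where $c$ is a positive integer and $d$ is a shape with parts $1$ and $2^N$. Then
$d\mu-(d+c)\lambda\in C$. By Lemma~\ref{Lcone}, there is a shape $\nu'$ such that,
with $\nu=d\nu'$,
$$
\nu\lambda+c\,\nu'\lambda\emb\nu\mu\,.
$$
Both sides have the same sum, so all bins are full. Since $1$ is a part of $d$,
every part of $c\,\nu'\lambda$ has the size of some part of $\nu\lambda$. Regarding
it as a repetition of that part, we obtain a matrix as in Proposition~\ref{PBr}
which shows $\nu\lambda\uemb\nu\mu$.
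\end{Proof}

As a consequence, we obtain the unital counterpart of Kuperberg's bulk embedding
theorem. For arbitrary embeddings, the rate is given by the first of the two
suprema below \cite[Thm.~1.1]{Ku}.

\begin{Theorem}\label{Trate}
Let all parts of $\mu$ be at least $2$. Then
$$
\inf\Big\{\frac mn~\Big|~\lambda^n\uemb\mu^m\Big\}
=\max\Big(\sup_{s\geq1}\frac{\log\lambda(s)}{\log\mu(s)}\,,~
\sup_{p,\theta}\frac{\eta_\lambda(p,\theta)}{\eta_\mu(p,\theta)}\Big)\,,
$$
where the infimum of the empty set is $\infty$.
\end{Theorem}
\begin{Proof}
If $\lambda^n\uemb\mu^m$, then $\lambda(s)^n\leq\mu(s)^m$ for $s\geq1$, and
$n\eta_\lambda\leq m\eta_\mu$ by Lemma~\ref{LU}. So the infimum is at least the
right hand side.

Conversely, let $m/n$ exceed the right hand side. Then $\lambda^n$ and $\mu^m$
satisfy (A) and (U), where (A) at $s=\infty$ follows from the limit of the first
quotient. By Theorems~\ref{Tmain} and \ref{Tunital},
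$\lambda^n\nu\uemb\mu^m\nu$ for some shape $\nu$. Dividing the parts of $\nu$ by
their greatest common divisor does not affect the inclusion matrix, so we may assume
that this divisor is $1$. Then every large integer is a sum of parts of $\nu$ in
which each part occurs. Hence, $\nu\uemb\mu^c$ for some $c$. Using the catalyst $j$
times, we obtain
$$
\lambda^{nj}\uemb\lambda^{nj}\nu\uemb\mu^{mj}\nu\uemb\mu^{mj+c}\,.
$$
For $j\to\infty$, this shows that the infimum is at most $m/n$.
\end{Proof}

\section{Examples}\label{Sex}

\paragraph{A catalyst for an exact packing:}
Let $\lambda=7[3]+3[1]$ and $\mu=3[8]$. There is no embedding, because a bin of size
$8$ holds at most two items of size $3$. For $\nu=[1]+[2]$, however, a packing is
given by
$$
16=6+6+3+1\quad\mbox{(three times)},\qquad
8=3+3+2\quad\mbox{(twice)},\qquad 8=6+2\,.
$$
Here $f_{3,\infty}=3[8]-3[1]$ crosses at $0$. So the second alternative in (B4) does
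occur. In terms of Corollary~\ref{Cprob}, an exactly fair three-sided die can be
obtained from the distribution $\lambda/24$ with the help of a coin of bias $1/3$,
and an independent coin of the same bias is returned.

\paragraph{A $2$-adic obstruction:}
Let $\lambda=3[2]$ and $\mu=2[3]$. Then $f(s)=2\cdot3^s-3\cdot2^s$, so that (B1)
holds. For $p=2$ and $s=0$, Condition (B2) reads $2<3z$, which fails for small $z$.
No catalyst exists.

\paragraph{An obstruction from the tie:}
Let $\lambda=[9]+7[2]+[1]$ and $\mu=[12]+[7]+[5]$. The shape $\mu$, padded with
zeros, strictly majorizes $\lambda$. This gives (B1) for $s>0$. For $s\leq0$ we have
$1+7\cdot2^s>3\cdot5^s$. This gives the rest of (B1), as well as (B2) and (B4) for
odd $p$. For $p=2$, Condition (B2) follows from $7^s-9^s\leq1-5^s$ and
$12^s<7\cdot2^s$. Condition (B3) holds because $f_{p,\theta}=-[1]$ for all finite
$\theta$. However,
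$$
f_{2,\infty}=[7]+[5]-[9]-[1]
$$
vanishes at $s=0$ and does not cross there, since its largest term is negative.
Thus, no catalyst exists, although all real and all $p$-adic power sum inequalities
are strict.

\paragraph{A catalyst for a unital embedding:}
There is no unital homomorphism from $\rmM_3\oplus\rmM_5$ to $\rmM_7$.
Nevertheless, $\lambda=[3]+[5]$ and $\mu=2[7]$ satisfy (A) and (U). One catalyst is
$\nu=[3]+[5]+[7]$. Indeed, $\lambda\nu$ has the parts $9,15,15,21,25,35$, and
$\mu\nu$ has the parts $21,35,49$, each twice. The bins $21$ and $35$ are filled by
single blocks. The two bins $49=9+15+25$ use the two different blocks of size $15$.

\paragraph{A unital rate:}
Let $\lambda=[2]+[9]$ and $\mu=[5]+[11]$. Then $\lambda\emb\mu$, so the first
supremum in Theorem~\ref{Trate} is at most $1$. For odd $p$ we have
$\eta_\lambda=\log2<\eta_\mu$. For $p=2$ we have
$\eta_\lambda=\min(\log2+\theta,\log9)$ and $\eta_\mu=\log5$. The optimal rate for
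unital embeddings is therefore $\log9/\log5\approx1.365$.

\medskip
We close with two limitations. The proof of sufficiency gives no bound on the size
of a catalyst, and we do not know whether Schanuel's conjecture can be removed from
Corollary~\ref{Calg}.

\end{document}
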